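\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\LIM}{LIM}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{The Cheeger--M\"uller Theorem for Complex Valued Analytic Torsion by Cutting and Pasting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{flushleft}
\footnotesize
\centerline{ABSTRACT}

Cappell and Miller attached a complex valued analytic torsion to any flat bundle over a closed oriented manifold of odd dimension, and showed that it equals a combinatorial torsion. A short proof of this equality is given, sign included and with no assumption on the bundle or its cohomology. When two copies of a collar are rotated into one another, the logarithmic derivative of the ratio of the two torsions is a Lefschetz number of an acyclic complex. Hence the ratio is unchanged by cutting and pasting, and a count of critical points shows that it is $1$. No Witten deformation, boundary value problem or computation of a spectrum is needed. The classical Cheeger--M\"uller theorem is obtained as a special case.

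\vspace{.1in}

\S 1: Introduction.

\S 2: An algebraic torsion for paired complexes.

\S 3: Analytic and combinatorial torsion of a double.

\S 4: Variation of the ratio of the two torsions.

\S 5: Invariance of the ratio under cutting and pasting.

\S 6: Equality of the torsions: the generalized Cheeger--M\"uller theorem.

\S 7: Heat operators and zeta functions.
\end{flushleft}
\normalsize

\section{Introduction:}

Ray and Singer \cite{RS} conjectured that their analytic torsion of a flat unitary bundle equals the Reidemeister torsion. This was proved by Cheeger \cite{Ch} and M\"uller \cite{Mu}. Now let $F$ be any flat complex bundle over a closed oriented manifold $M$ of odd dimension. Cappell and Miller \cite{CM} coupled the Laplacian to $F$ by the flat structure alone. From this non-self-adjoint operator they built an element $\tau_{analytic}(M,F)$ of the line
$$
\det H^*(M,F)\otimes\det H^*(M,F^*)\cong\det H^*(M,F\oplus F^*).
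$$
Their main theorem \cite[Theorem 9.1]{CM} identifies it with an element $\tau_{comb}(M,F)$ defined by a cell decomposition. This paper gives a new proof of that result, which is theorem \ref{thm.main} below.

The proof in \cite{CM} uses the Witten deformation. For the large eigenvalues it appeals to the methods of Su and Zhang \cite{SZ}, which extend those of Bismut and Zhang \cite{BZ}. A weaker form of the theorem is due to Braverman and Kappeler \cite{BK}. For the real torsion there is a short proof by Braverman \cite{Br}. It takes as given the theorem of Bismut and Zhang on the small eigenvalues of the Witten Laplacian, and the expansion of determinants of operators elliptic with a parameter.

Closest to the present work is that of Vishik \cite{Vi}. He derived the real theorem from a gluing formula, which he proved by moving a transmission boundary condition along a hypersurface. Lesch \cite{Le} simplified that proof by a gauge transformation. Two ideas here are Vishik's: that a gluing law can replace all explicit computation, and that the mapping cone of integration on the low eigenspaces absorbs the jumps of the cohomology.

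\vspace{.1in}
Here less than a gluing formula is proved, and the only spectral theory is on closed manifolds. Let $R=\tau_{analytic}/\tau_{comb}$. Suppose two manifolds contain the same separating collar. Rotate the two copies into one another, with a generator $J\in so(2)$. This deforms their de Rham complex into that of the two manifolds glued crosswise. Because $\tr J=0$, the derivative of $\log R$ is the supertrace of a smoothing chain map of an acyclic complex, and so it vanishes. Consequently a surgery multiplies $R$ by a constant which depends only on its index. Two copies of $M$ are obtained from the empty manifold by surgeries, and the constants cancel because $\chi(M)=0$. As it stands this gives $R^2=1$. Keeping track of the reflection which exchanges the two copies gives $R=1$.

The other devices also have predecessors. Induction over surgeries goes back to \cite{Ch,Mu}, and its relation to cutting and pasting is in \cite{KKNO}. Doubles were used in torsion by L\"uck \cite{Lu}. Rotation by a matrix of cutoff functions appears in Bunke's relative index theorem \cite{Bu} and in \cite{Le}. That a traceless matrix removes the singularity of a propagator is familiar from Chern--Simons theory \cite{AS}, and is applied to the variation of torsion in \cite[Appendix D]{MW}. What appears to be new is the Lefschetz argument of \S\ref{s.cut}, and the resulting proof.

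\vspace{.1in}
Section \ref{s.alg} contains the linear algebra and \S\ref{s.def} the definitions. Section \ref{s.var} gives one variation formula, which is applied there to a change of metric and in \S\ref{s.cut} to the rotation. The theorem is proved in \S\ref{s.main}. Two short analytic proofs are postponed to \S\ref{s.heat}. Only definitions are taken from \cite{CM}. The results assumed are the de Rham and Hodge theorems, elementary Morse theory, and the standard facts (H1), (H2), (T) stated in \S\ref{s.def}.

\section{An algebraic torsion for paired complexes:}\label{s.alg}

Throughout, $[\ ,\ ]$ is the graded commutator and $\Str$ is the alternating sum of traces. A contraction of a complex is a map $\kappa$ of degree $-1$ with $[d,\kappa]=1$. A dot denotes the derivative in a real parameter $u$.

A \textbf{paired complex} consists of two bounded cochain complexes $(C,d)$, $(C',d')$ over $\C$, with non-degenerate bilinear pairings $\langle\ ,\ \rangle:C^q\times C'^q\to\C$. No relation between $d$ and $d'$ is required. We denote it by $C$ alone. Every construction on $C$ is repeated on $C'$ and marked with a prime, and words such as ``acyclic'' refer to both. Let $\delta$ be the transpose of $d'$ and $\delta'$ the transpose of $d$. Then $\Delta=[d,\delta]$ is the transpose of $\Delta'=[d',\delta']$.

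In this section all complexes are finite dimensional. A paired complex is then the same thing as a complex $(C,d,\delta)$ with coboundary and boundary in the sense of \cite[\S5]{CM}, and $H_q(C,\delta)=H^q(C')^*$.

Put $s_q=\dim dC^{q-1}$, $v_q=\dim H^q(C)$ and $\epsilon_q=s_q-s_q'$. Since $\dim C^q=s_q+v_q+s_{q+1}$, and likewise with primes,
\begin{equation}\label{e.eps}
\epsilon_q+\epsilon_{q+1}=v'_q-v_q .
\end{equation}
So the $\epsilon_q$ depend only on the Betti numbers, and they vanish in the acyclic case.

Call a system of bases $e^q=(da^{q-1},z^q,a^q)$ of the $C^q$ \textbf{adapted} if $a^q$ is a basis of a complement to the cocycles and $z^q$ lifts a basis of $H^q(C)$. Let $[z]$ be the resulting generator of $\det H^*(C)=\bigotimes_q(\det H^q(C))^{(-1)^q}$. The \textbf{torsion} of $C$ is
\begin{equation}\label{e.tau}
\tau(C)=(-1)^{\Sigma(C)}\prod_q\det\langle e^q,e'^q\rangle^{(-1)^{q+1}}\ [z]\otimes[z'],
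\qquad \Sigma(C)=\sum_q\epsilon_q(s'_q+v'_{q-1}).
\end{equation}
It does not depend on the bases, because a change of $a^q$ enters two consecutive factors and a change of $z^q$ is compensated by $[z]$. If $C$ is acyclic, then $\Sigma(C)=0$ and $\tau(C)$ is a non-zero number.

This is the torsion of \cite{CM}. The coefficient of $[z]\otimes[z']$ is defined there as $(-1)^S\prod_q[e^q/f^q]^{(-1)^{q+1}}$, where the bases $f^q$ are adapted to $\delta$ and
$$
S=\sum_q(s'_qs_{q+1}+s_{q+1}v'_q+s'_qv_q).
$$
For $f^q$ take the basis dual to $e'^q$, with its three blocks in reverse order. The reversal adds $\sum_q(s'_qv'_q+v'_qs'_{q+1}+s'_qs'_{q+1})$ to $S$. Modulo $2$ the total is $\sum_q(s'_q\epsilon_q+v'_q\epsilon_{q+1})=\Sigma(C)$.

\vspace{.1in}
\noindent\textbf{Claim A:} [\textit{Mapping cones}] Let $V$, $C$ be paired complexes, and let $I:V\to C$, $I':V'\to C'$ be quasi-isomorphisms. Give the cone
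$$
E^q=V^q\oplus C^{q-1},\qquad D(\omega,c)=(d\omega,\ I\omega-dc)
$$
the orthogonal sum of the pairings. Then $I\otimes I'$ carries $\tau(V)$ to $\tau(E)\,\tau(C)$.

\vspace{.1in}
\noindent\textbf{Claim B:} [\textit{Extensions}] Let $C=C_1\oplus C_2$ be an orthogonal sum of graded spaces, where $C_1$ is a subcomplex and $C_2$ has the quotient differential. If both are acyclic, then $\tau(C)=\tau(C_1)\tau(C_2)$.

\vspace{.1in}
\noindent\textbf{Claim C:} [\textit{Eigenvalues}] If $\Delta$ is invertible, then $C$ is acyclic and
$$
\tau(C)=\prod_q\det(\Delta|C^q)^{(-1)^{q+1}q}.
$$

\noindent\textbf{Claim D:} [\textit{Variation}] Consider a smooth family of acyclic paired complexes on fixed graded spaces. At a value of $u$ where the pairing has derivative zero, there are contractions $\kappa,\kappa'$ with
$$
\frac{d}{du}\log\tau=\Str(\kappa\dot d)+\Str(\kappa'\dot d').
$$

\vspace{.1in}
\centerline{\textbf{Proofs of the claims:}}
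\vspace{.1in}

\textbf{A:} Let $s_q,v_q$ and $n_q=\dim V^q$ refer to $V$, and let $\bar s_q$ refer to $C$. Take adapted bases $e^q=(da^{q-1},z^q,a^q)$ of $V$ and $\bar e^q=(d\bar a^{q-1},Iz^q,\bar a^q)$ of $C$. Then
$$
(Iz^{q-1},\ da^{q-1}+Ia^{q-1},\ -d\bar a^{q-2};\ z^q,\ a^q,\ \bar a^{q-1})
$$
is an adapted basis of $E^q$. Its determinant relative to $(e^q,\bar e^{q-1})$ is $-1$ to the power $v_{q-1}(n_q+\bar s_{q-1})+\bar s_{q-1}(1+v_q+s_{q+1})$. Modulo $2$ the sum of these exponents is
$$
\sigma=\sum_q v_qn_{q+1}+\sum_q\bar s_q(n_q+n_{q+1})+\sum_q\bar s_q(1+s_q).
$$
Now $V$ and $C$ have the same $\epsilon_q$. By (\ref{e.eps}), each of the first two sums contributes $\sum_q\epsilon_q(n_q+n_{q+1})$ to $\sigma+\sigma'$, so these cancel. The third contributes $\sum_q\epsilon_q(s'_q+\bar s'_q)\equiv\Sigma(V)+\Sigma(C)$. The claim follows from (\ref{e.tau}).

\textbf{B:} Take $a^q=(a_1^q,a_2^q)$. Then $e^q$ differs from $(e_1^q,e_2^q)$ by a unipotent matrix and a permutation. By acyclicity the blocks have the same sizes on the primed side, so the same permutation occurs there.

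\textbf{C:} Here $\delta\Delta^{-1}$ is a contraction and $C=dC\oplus\delta C$. Also $dC$ annihilates $\delta'C'$, and $\delta C$ annihilates $d'C'$. Take for $a^q,a'^q$ dual bases of $\delta C^{q+1}$, $\delta'C'^{q+1}$, and let $\mu_q=\det(\Delta|\delta C^{q+1})$. Then $\det\langle e^q,e'^q\rangle=\mu_{q-1}$, while $\det(\Delta|C^q)=\mu_{q-1}\mu_q$. The formula follows.

\textbf{D:} Keep $a^q,a'^q$ fixed as $u$ varies, and define $\kappa(da^q)=a^q$, $\kappa a^q=0$. Then $\dot e^q=\dot d\kappa\,e^q$. This contributes $-\Str(\dot d\kappa)=\Str(\kappa\dot d)$ to the derivative, and similarly for $e'^q$. \qed

\section{Analytic and combinatorial torsion of a double:}\label{s.def}

Fix an odd integer $n$. A \textbf{double} is a closed oriented $n$-manifold $Z$ with a smooth orientation reversing involution $\iota$ and a compact $n$-dimensional submanifold $X$, called its half. It is required that $Z=X\cup\iota X$, and that $X\cap\iota X=\partial X$ is the fixed set of $\iota$. Metrics on $Z$ are always $\iota$-invariant, and flat bundles are always pulled back from $X=Z/\iota$. The case of a closed manifold $M$ is the case $X=M$, $Z=M\sqcup-M$.

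Let $A$ and $A'$ be the complexes of smooth $\iota$-invariant forms on $Z$ with values in a flat bundle $F$ and in its dual $F^*$. Pair them by
$$
\langle\omega,\omega'\rangle=\int_X\omega'\wedge\star\,\omega ,
$$
which does not depend on the orientation. Here $\star^2=1$, and $\delta=(-1)^q\star d\,\star$ on $q$-forms. So $\Delta$ is the flat Laplacian of \cite{CM}.

Say that an operator has order one if it is bounded from the Sobolev space $H^{m+1}$ to $H^m$ for every $m$. Call it \textbf{Laplace-like} if it differs by an operator of order one from a second order differential operator whose principal symbol is a Riemannian metric times the identity. Two standard facts will be used; see \S\ref{s.heat} for references.

\begin{itemize}
\item[(H1)] Let $\Delta$ be Laplace-like, and let $K>0$ not be the real part of an eigenvalue. The spectral projection $\Pi$ for $\mathrm{Re}\,\lambda<K$ has finite rank and a smooth kernel. The operators $e^{-t\Delta}$ form a strongly continuous semigroup on each $H^m$. For $t>0$ they have smooth kernels, bounded by a power of $1/t$ as $t\to0$. With $Q=1-\Pi$, the kernel of $Qe^{-t\Delta}$ decays exponentially in $C^\infty$ as $t\to\infty$.

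\item[(H2)] If $\Delta$ is also a differential operator, then as $t\to0$ the kernel of $e^{-t\Delta}$ is $O(t^\infty)$ in $C^\infty$ away from the diagonal. On the diagonal it has an asymptotic expansion in the powers $t^{j-n/2}$, $j=0,1,\dots$.
\end{itemize}
In smooth families these operators vary smoothly, and the estimates are locally uniform.

The spaces $V=\Pi A$, $V'=\Pi'A'$ form a finite dimensional paired complex. The operator
$$
h=\int_0^\infty\delta\,Qe^{-t\Delta}\,dt
$$
is continuous on $A$, vanishes on $V$, and satisfies $[d,h]=Q$. Hence $H^*(V)=H^*(A)=H^*(X,F)$. Let $\nu$ be multiplication by $q$ on $q$-forms, and set
$$
\zeta(s)=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}\Str(\nu Qe^{-t\Delta})\,dt .
$$
This is $\sum_q(-1)^qq\sum\lambda^{-s}$, the inner sum being over the eigenvalues on $A^q$ with $\mathrm{Re}\,\lambda>K$. The next lemma removes $\iota$ from the heat expansions that we need. Let $\Str_Z$ be the supertrace on all forms on $Z$, invariant or not.

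\begin{lemma}\label{l.half}
If a smoothing operator $B$ of degree zero commutes with $\iota^*$ and anticommutes with $\star$, then $\Str(B|A)=\frac12\Str_ZB$.
\end{lemma}

\begin{proof}
The left side is $\frac12\Str_ZB+\frac12\Str_Z(\iota^*B)$. Since $\iota^*$ also anticommutes with $\star$, the operator $\iota^*B$ commutes with $\star$. As $\star$ exchanges even and odd forms, $\Str_Z(\iota^*B)=0$.
\end{proof}

The operator $Qe^{-t\Delta}=[d,he^{-t\Delta}]$ has supertrace zero, so $\nu$ may be replaced by $\nu-n/2$, which anticommutes with $\star$. By the lemma and (H2), $\zeta$ continues meromorphically and is regular at $0$. The \textbf{analytic torsion} is
$$
\tau_{analytic}=e^{\zeta'(0)}\,\tau(V)\ \in\ \det H^*(X,F)\otimes\det H^*(X,F^*).
$$
(A prime on $\zeta$ is a derivative.) For $X=M$ this is the definition in \cite[\S7]{CM}.

\vspace{.1in}
On the combinatorial side we use Whitehead's theory \cite{Wh}, \cite[\S10]{Mk}.
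\begin{itemize}
\item[(T)] A compact smooth manifold has a smooth triangulation, which may be prescribed on the boundary. Any two smooth triangulations have subdivisions related by a simplicial isomorphism homotopic to the identity.
\end{itemize}
Triangulate $X$ smoothly, and let $F_\sigma$ be the space of flat sections over a simplex $\sigma$. The cochain complexes $C=\bigoplus_\sigma F_\sigma$ and $C'=\bigoplus_\sigma F^*_\sigma$ are paired by $\sum_\sigma\langle c(\sigma),c'(\sigma)\rangle$. The \textbf{combinatorial torsion} is $\tau_{comb}=\tau(C)$.

Note on conventions: Here $\delta$ is the boundary operator of chains with coefficients in $F$. In \cite[\S8]{CM} it is described as the coboundary of the dual cell complex. This involves a sign in each degree, parallel to that in $(-1)^q\star d\,\star$, which is left implicit there. Invariance under subdivision forces the present choice, since for a line bundle the bisection of a $q$-cell raises the rank of $\delta$ by one in degree $q$ alone. The Poincar\'e duality identifications of the homology of $\delta$ with $H^*(M,F^*)^*$, for forms and for cochains, are those given by our two pairings.

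\begin{lemma}\label{l.sub}
The element $\tau_{comb}$ does not depend on the triangulation. It may also be computed from any regular cell decomposition which a smooth triangulation subdivides.
\end{lemma}

\begin{proof}
We argue as in \cite{Mi2}. By (T) and claim A, it suffices to show that the cone of the map from the cochains of a subdivision to the original cochains has torsion $1$. Filter this cone by the dimension of the original cells. The graded pieces are orthogonal sums of complexes $\Lambda_\sigma\otimes F_\sigma$, paired with $\Lambda_\sigma\otimes F_\sigma^*$. Here $\Lambda_\sigma$ is an acyclic complex of free abelian groups, with the cells as an orthonormal basis. Use the same integral adapted basis of $\Lambda_\sigma$ on both sides, and dual bases of $F_\sigma$, $F^*_\sigma$. Each determinant in (\ref{e.tau}) is then $(\pm1)^2=1$. Now apply claim B.
\end{proof}

Integration $I:A\to C$ is a quasi-isomorphism, by the invariant part of the de Rham theorem for $Z$. Let $(\E,D)$ be its cone, and let $E\subset\E$ be the finite dimensional cone of $I|V$. Both are acyclic. By claim A, $\tau_{analytic}=R\cdot\tau_{comb}$, where
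\begin{equation}\label{e.R}
R=e^{\zeta'(0)}\,\tau(E)\ \in\ \C\setminus\{0\}.
\end{equation}
Raising $K$ multiplies $\tau(E)$ by the product of $\lambda^{(-1)^{q+1}q}$ over the eigenvalues crossed, by claims B and C. It divides $e^{\zeta'(0)}$ by the same product. So $R$ does not depend on $K$. It does not depend on the triangulation, by lemma \ref{l.sub}. It is multiplicative under disjoint union, by claim B.

\section{Variation of the ratio of the two torsions:}\label{s.var}

By a \textbf{deformation} we mean the following. The graded spaces $A,A',C,C'$ and their pairings stay fixed. The differentials and the continuous chain maps $I,I'$ vary smoothly with $u$ in an interval, starting from those above at $u=0$. The cones $\E,\E'$ stay acyclic. On forms, $d$ and $d'$ are given by $\iota$-equivariant operators of order one, and $\Delta$ stays Laplace-like. Then (\ref{e.R}) defines a number $R(u)$, independent of $K$ as before, provided that $\zeta$ is regular at $0$. Locally in $u$ we keep $K$ fixed.

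For a function $\beta(u,t)$ write $\LIM\beta=\beta_0$ if, as $t\to0$ and locally uniformly in $u$,
$$
\beta(u,t)=\beta_0(u)+\sum_{i=1}^m\beta_i(u)\,t^{-\mu_i}+O(t^{1/2}),
$$
with all $\mu_i>0$ and with continuous coefficients. The following form of the calculation of Ray and Singer \cite{RS} is proved in \S\ref{s.heat}.

\begin{lemma}\label{l.zeta}
Let $\beta=\Str(he^{-t\Delta}\dot d)+\Str(h'e^{-t\Delta'}\dot d')$. If $\LIM\beta$ exists, then $\zeta$ is regular at $0$ for all $u$, and $\frac{d}{du}\zeta'(0)=\LIM\beta$.
\end{lemma}

Extend $h$ to $\E$ by zero on cochains. The chain map
$$
p=1-[D,h],\qquad p(\omega,c)=(\Pi\omega,\ c-Ih\omega),
$$
retracts $\E$ onto $E$, so $E$ is acyclic. For a contraction $\kappa$ of $E$ and $t\ge0$ put
\begin{equation}\label{e.G}
G_t=he^{-t\Delta}+\kappa p .
\end{equation}
Then $[D,G_0]=(1-p)+p=1$. Thus $G_0$ is a contraction of $\E$, and $G_t$ is a smoothed version of it.

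\begin{prop}[Variation formula]\label{p.var}
For suitable contractions $\kappa,\kappa'$ at each $u$,
$$
\frac{d}{du}\log R=\LIM\big(\Str(G_t\dot D)+\Str(G'_t\dot D')\big)
$$
whenever the right side exists.
\end{prop}

\begin{proof}
Fix $u_0$. For $u$ near $u_0$, the map $w=\Pi_u\oplus1$ is a linear isomorphism of $E=E_{u_0}$ onto $E_u$. Use it to pull back the pairing and the differential, and call the latter $\tilde D$. Differentiating $\Pi^2=\Pi$ gives $\Pi\dot\Pi\Pi=0$. Hence at $u_0$ the pairing has derivative zero, and $\Str(p\dot w|E)=0$. Differentiate $w\tilde D=Dw$ at $u_0$ and apply $p$, to get
$$
\frac{d}{du}\tilde D=p\dot D+[D,p\dot w]\quad\text{on }E .
$$
For any endomorphism $B$ of $E$ of degree zero,
\begin{equation}\label{e.cyc}
\Str(\kappa[D,B])=\Str([D,\kappa]B)=\Str B .
\end{equation}
So claim D gives $\frac{d}{du}\log\tau(E)=\Str(\kappa p\dot D)+\Str(\kappa'p'\dot D')$. Now add lemma \ref{l.zeta}.
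\end{proof}

\begin{thm}[Independence of the metric]\label{t.metric}
The ratio $R$ of a double does not depend on the metric.
\end{thm}

\begin{proof}
Let $g_u$ be a path of metrics. Let $\gamma$ be $\star_0^{-1}\star_u$ on $A$ and the identity on $C$. Then $\langle\omega,\omega'\rangle_{g_u}=\langle\gamma\omega,\omega'\rangle_{g_0}$. So the ratio for $g_u$ is $R(u)$ for the deformation $D=\gamma D_0\gamma^{-1}$, $D'=D'_0$. Here $\dot D=-[D,\alpha]$ with $\alpha=\dot\gamma\gamma^{-1}$. By $[d,h]=Q$ and (\ref{e.cyc}),
$$
\Str(G_t\dot D)=-\Str(\alpha Qe^{-t\Delta})-\Str(\alpha\Pi)=-\Str(\alpha e^{-t\Delta})+O(t).
$$
Conjugating back by $\gamma$ gives
\begin{equation}\label{e.anom}
\frac{d}{du}\log R=-\LIM\ \Str\big(\star_u^{-1}\dot\star_u\,e^{-t\Delta_{g_u}}\big).
\end{equation}
Since $\star_u^2=1$, the bundle map $\star_u^{-1}\dot\star_u$ anticommutes with $\star_u$. By lemma \ref{l.half} and (H2), the supertrace in (\ref{e.anom}) has an expansion in the powers $t^{j-n/2}$. As $n$ is odd, its $\LIM$ exists and is zero.
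\end{proof}

From now on we write $R(Z)$, the flat bundle being understood.

\vspace{.1in}
\noindent\textbf{Addendum:} The derivation of (\ref{e.anom}) applies equally to the holomorphic torsion of \cite[\S4]{CM}. There is then no involution, and $\star$ is the complex linear star. Take for $A$ the $(p,*)$-forms with values in the bundle, with $\bar\partial$. Take for $A'$ the $(*,p)$-forms with values in its dual, with the $(1,0)$ part of the dual connection. Take $C=V$ and $I=\Pi$, both formed at $u=0$. Then $R(u)$ is a constant multiple of $\tau_{holo,p}(g_u)$, and (\ref{e.anom}) is the local variation formula of \cite[Theorem 4.4]{CM}. (The formula printed there omits the logarithm and the minus sign.)

\section{Invariance of the ratio under cutting and pasting:}\label{s.cut}

Let $N$ be a closed $(n-1)$-manifold, possibly empty, and let $U=N\times[0,1]$. Consider four doubles with flat bundles, of the form
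$$
Z_{ij}=P_i\cup U\cup Y_j,\qquad i,j\in\{1,2\}.
$$
Each of the five pieces carries its own involution, half and flat bundle, and those of $U$ are pulled back from $N$. The piece $P_i$ is attached to $N\times0$ in a way independent of $j$. The piece $Y_j$ is attached to $N\times1$ in a way independent of $i$.

\begin{thm}[Cutting and pasting]\label{t.cut}
$R(Z_{11})\,R(Z_{22})=R(Z_{12})\,R(Z_{21})$.
\end{thm}

The proof occupies the rest of this section. Choose a metric on $U$ and a product triangulation of its half, and extend these choices over each $P_i$ and $Y_j$. (The half of such a piece has two boundary faces, one of them already triangulated. Extend over the other by (T), push the result along a transverse vector field to a smooth hypersurface, and apply (T) again.)

\vspace{.1in}
\noindent\textbf{The rotation.} Let $\E$ be the cone for $Z_{11}\sqcup Z_{22}$. Let $\E(U)$ be the cone of integration for $U$, formed from invariant forms smooth up to $\partial U$. It is acyclic by the de Rham theorem. Restriction to the two copies of $U$ is a surjection $\E\to\E(U)\otimes\C^2$. Let $\E_c(U)\subset\E(U)$ be the subcomplex where the form vanishes near $\partial U$ and the cochain vanishes on $\partial U$. Elements of $\E_c(U)\otimes\C^2$ extend by zero to $\E$.

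Let $\phi$ be a smooth function of the coordinate in $[0,1]$, equal to $0$ near $0$ and to $1$ near $1$. Define $\Phi$ on $\E(U)$ as follows. It multiplies forms by $\phi$. It multiplies the value of a cochain on $\sigma$ by $1$ if $\sigma\subset N\times1$, and by $0$ otherwise. The operator
$$
b=[D,\Phi]
$$
takes values in $\E_c(U)$ and satisfies $[D,b]=0$. The form component of $b(\omega,c)$ is $d\phi\wedge\omega$. Put
$$
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad \rho=\exp(u\,\Phi\otimes J),\qquad 0\le u\le\pi/2 .
$$
Define a differential $D_u$ on $\E$ to be $\rho^{-1}D\rho$ over the two copies of $U$, and $D$ over the other pieces. The two definitions match at the junctions, where $\rho$ is a constant matrix. Define $D'_u$ by the same formulas. The maps
$$
\begin{array}{ll}
r=\rho\circ(\text{restriction}) &:\ (\E,D_u)\to\E(U)\otimes\C^2,\\[2pt]
\ell=(\text{extension by zero})\circ\rho^{-1} &:\ \E_c(U)\otimes\C^2\to(\E,D_u)
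\end{array}
$$
are chain maps, $r\ell$ is the inclusion, and
\begin{equation}\label{e.Ddot}
\dot D_u=\ell\,(b\otimes J)\,r .
\end{equation}

This is a deformation in the sense of \S\ref{s.var}. Indeed, the complex $\ker r$ does not depend on $u$, and it is acyclic by the case $u=0$. Hence every $(\E,D_u)$ is acyclic. On forms $d_u=d+u\,(d\phi\wedge)\otimes J$, so $\Delta_u$ is Laplace-like. Note also that $\rho$ preserves the pairings, point by point and simplex by simplex. Therefore $\delta_u=\rho^{-1}\delta\rho$ and $\Delta_u=\rho^{-1}\Delta\rho$ over the two copies of $U$.

At $u=\pi/2$, the value of $\rho$ along $N\times1$ is $J:(x_1,x_2)\mapsto(-x_2,x_1)$. Apply $\rho$ over the copies of $U$, the identity over $P_1,P_2,Y_1$, and $-1$ over $Y_2$. This identifies the forms and cochains on $Z_{11}\sqcup Z_{22}$ with those on $Z_{12}\sqcup Z_{21}$. It preserves the pairings, and it carries $D_{\pi/2},D'_{\pi/2}$ to the undeformed differentials. Thus
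$$
R(0)=R(Z_{11})R(Z_{22}),\qquad R(\pi/2)=R(Z_{12})R(Z_{21}).
$$
By proposition \ref{p.var} and the symmetry between $F$ and $F^*$, it remains to prove that
\begin{equation}\label{e.goal}
\Str(G_t\dot D_u)=O(t)\quad\text{as }t\to0,\text{ locally uniformly in }u .
\end{equation}

\noindent\textbf{The Lefschetz number.} Let $\tr$ be the partial trace over $\C^2$. For $t\ge0$ define an endomorphism of $\E(U)$ by
$$
T_t=\tr\big(r\,G_t\,\ell\,(b\otimes J)\big).
$$
By (\ref{e.Ddot}) and cyclicity, $\Str(G_t\dot D_u)=\Str T_t$ for $t>0$. Since $G_0$ is a contraction,
$$
[D,T_0]=\tr\big(r\ell\,(b\otimes J)\big)=(\tr J)\,b=0 .
$$
So $T_0$ is a chain map.

Call an operator on $\E(U)$ \textbf{tame} if it is the sum of a continuous operator of finite rank and an operator on forms with a smooth kernel supported in $U\times\supp d\phi$. A tame operator has a supertrace, and it stays tame when multiplied on the left by a continuous operator. If $B$ is tame, then $\Str[D,B]=0$. For the smooth kernel and the exterior derivative this is integration by parts, with no boundary term because $\supp d\phi$ misses $\partial U$. All other terms have a factor of finite rank.

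The next lemma, proved in \S\ref{s.heat}, is the second consequence of $\tr J=0$.

\begin{lemma}\label{l.tame}
The operator $T_0$ is tame, and $\Str T_t=\Str T_0+O(t)$ locally uniformly in $u$.
\end{lemma}

Finally, $\E(U)$ has a continuous contraction $k$. To see this, combine integration along $[0,1]$ with Hodge theory on $N$, for any invariant Hermitian metric. This gives a continuous homotopy $h_U$ from the identity to a projection onto the pulled back harmonic forms, and $h_U$ vanishes on those forms. Formula (\ref{e.G}) at $t=0$, with $h_U$ in place of $h$, then gives $k$. Hence
$$
\Str T_0=\Str([D,k]\,T_0)=\Str[D,kT_0]=0 .
$$
This proves (\ref{e.goal}), and with it theorem \ref{t.cut}. \qed

\section{Equality of the torsions: the generalized Cheeger--M\"uller theorem:}\label{s.main}

\begin{thm}[Cappell--Miller]\label{thm.main}
Let $M$ be a closed oriented Riemannian manifold of odd dimension $n$, and let $F$ be any flat complex vector bundle over $M$. Then
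$$
\tau_{analytic}(M,F)=\tau_{comb}(M,F)\quad\text{in }\det H^*(M,F\oplus F^*).
$$
\end{thm}

\begin{proof}
We must show that $R(M\sqcup-M)=1$. Let $f$ be a Morse function on $M$ with distinct critical values, and with $m_j$ critical points of index $j$. The function $\hat f(x,y)=f(x)+y^2$ on $M\times\R$ is a proper Morse function, with the same critical values and indices. For a regular value $c$, the level set
$$
Z_c=\hat f^{-1}(c)
$$
is a double, with involution $y\mapsto-y$ and half $\{y\ge0\}$. Give it the pullback of $F$. For $c<\min f$ it is empty, and $R=1$. For $c>\max f$ it is $M\sqcup-M$.

Let $c$ be a critical value of index $j$. Near the critical point, trivialize $F$ by flat sections and choose coordinates $(\xi,\eta)\in\R^j\times\R^{n+1-j}$, the last of which is $y$, such that
$$
\hat f=c-|\xi|^2+|\eta|^2 .
$$
Use an invariant metric which is Euclidean in this chart. There the gradient flow preserves $|\xi||\eta|$ and the directions of $\xi$ and $\eta$. For small $\varepsilon>0$, let $Y^\pm$ be the part of $Z_{c\pm\varepsilon}$ in the chart where $|\xi||\eta|\le\varepsilon$. The gradient lines, with parallel transport along them, identify the complements of the interiors of $Y^-$ and $Y^+$, together with their involutions, halves and flat bundles. So
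$$
Z_{c\pm\varepsilon}=P\cup U\cup Y^\pm,\qquad U=\{\varepsilon\le|\xi||\eta|\le2\varepsilon\}\cong S^{j-1}\times S^{n-j}\times[0,1].
$$
(For $j=0$, both $U$ and $Y^-$ are empty.) After rescaling by $\sqrt\varepsilon$, the pieces $U\cup Y^\pm$ and their structures depend only on $j$.

Apply theorem \ref{t.cut} to any two critical points of index $j$, of the same or of different Morse functions on $M$. It shows that
$$
\lambda_j=R(Z_{c+\varepsilon})/R(Z_{c-\varepsilon})
$$
is the same for both. Therefore, for every such $f$,
$$
R(M\sqcup-M)=\prod_{j=0}^n\lambda_j^{\,m_j}.
$$
For each $j<n$, one can modify $f$ near a regular point so as to create two more critical points, of indices $j$ and $j+1$ \cite[Lemma 8.2]{Mi1}. The left side does not change, so $\lambda_j\lambda_{j+1}=1$. Hence
$$
R(M\sqcup-M)=\lambda_0^{\ \sum_j(-1)^jm_j}=\lambda_0^{\,\chi(M)}=1 ,
$$
since the Euler characteristic of $M$ is zero.
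\end{proof}

\noindent\textbf{Addendum:} For $F$ unitary, the two sides are the squares of the Ray--Singer and Reidemeister torsions. So the argument also proves the theorem of Cheeger and M\"uller for such $M$.

\section{Heat operators and zeta functions:}\label{s.heat}

Fact (H2) is the usual construction of the heat kernel, which does not require self-adjointness \cite[Chapter 2]{BGV}. Fact (H1) is the perturbation theory of holomorphic semigroups \cite[Chapter IX, \S\S1--2]{Ka}, and we recall why it applies. Write $\Delta=L+B$, with $L\ge0$ a self-adjoint Laplacian and $B$ of order one. Outside any sector about the positive axis, $B(L-\lambda)^{-1}$ has norm $O(|\lambda|^{-1/2})$ on each $H^m$. For large such $\lambda$, the Neumann series gives a compact resolvent of $\Delta$ with norm $O(|\lambda|^{-1})$, depending smoothly on parameters. The operators in (H1) are contour integrals of this resolvent. The statements about their kernels follow on factoring out a high power of the resolvent.

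\begin{proof}[Proof of lemma \ref{l.zeta}]
Put $B=Qe^{-t\Delta}$ and $\vartheta=\Str(\nu B)$. Since $\dot Q=Q\dot Q\Pi+\Pi\dot QQ$, the variation of $Q$ contributes nothing to $\dot\vartheta$. So Duhamel's formula gives
$$
\dot\vartheta=-t\,\Str(\nu\dot\Delta B),\qquad \dot\Delta=[\delta,\dot d]+[d,\dot\delta].
$$
As $[\delta,\nu]=\delta$ and $[\delta,B]=0$,
$$
0=\Str[\delta,\nu\dot dB]=\Str(\delta\dot dB)+\Str(\nu[\delta,\dot d]B).
$$
Also $\Str(\delta\dot dB)=\Str(\delta B\dot d)=-\partial_t\Str(he^{-t\Delta}\dot d)$. The term $[d,\dot\delta]$ is the transpose of $[\delta',\dot d']$, and it gives the same expression with primes. Hence $\dot\vartheta=-t\,\partial_t\beta$. Integrate in $u$, take the Mellin transform, and integrate by parts in $t$. For large $\mathrm{Re}\,s$ this yields
$$
\zeta_{u_1}(s)-\zeta_{u_0}(s)=\frac{s}{\Gamma(s)}\int_{u_0}^{u_1}\!\int_0^\infty t^{s-1}\beta\ dt\,du .
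$$
The inner integral continues meromorphically to $\mathrm{Re}\,s>-1/2$. At $0$ it has at most a simple pole, with residue $\LIM\beta$. Since $s/\Gamma(s)=s^2+O(s^3)$, the difference is regular at $0$, with derivative $\int_{u_0}^{u_1}\LIM\beta\,du$. A change of $K$ alters $\zeta$ by an entire function, so regularity propagates from $u=0$ over the whole interval.
\end{proof}

\begin{proof}[Proof of lemma \ref{l.tame}]
Write $\theta$ for exterior multiplication by $d\phi$. The term $\kappa p$ of $G_t$ contributes to $T_t$ a continuous operator of finite rank, independent of $t$. Since $r\delta_u=\delta r$ on forms, the other term contributes
$$
\int_t^\infty\delta\,\Xi(t')\,dt',\qquad \Xi(t)=\tr\big(r\,Qe^{-t\Delta_u}\,\ell\,(\theta\otimes J)\big).
$$
The kernel of $\Xi(t)$ is smooth, is supported in $U\times\supp d\phi$, and decays exponentially in $C^\infty$ as $t\to\infty$. So it suffices to show that it stays bounded in $C^\infty$ as $t\to0$. The kernel of $\Pi e^{-t\Delta_u}$ does so, and we may therefore drop the factor $Q$.

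Choose an invariant cutoff function $\psi$, supported in the interior of $U$ and equal to $1$ near $\supp d\phi$. Let $\Delta_{11}$ be the undeformed Laplacian of $Z_{11}$. Put $W_t=\psi\,e^{-t\Delta_{11}}\theta$, an operator on forms over $U$ with $W_0=\theta$. Since $\ell$ intertwines the Laplacians,
$$
(\partial_t+\Delta_u)\,\ell\,(W_t\otimes J)=\ell\,\big([\Delta_{11},\psi]\,e^{-t\Delta_{11}}\theta\otimes J\big).
$$
The supports of $d\psi$ and $d\phi$ are disjoint. So by (H2) the kernel of the right side is $O(t^\infty)$ in $C^\infty$. The semigroup $e^{-t\Delta_u}$ is bounded on every Sobolev space for $t\le1$. Hence Duhamel's formula gives
$$
e^{-t\Delta_u}\,\ell\,(\theta\otimes J)=\ell\,(W_t\otimes J)+O(t^\infty)
$$
in the same sense. Now apply $r$ and $\tr$. The first term on the right becomes $(\tr J)\,W_t=0$, and what remains is $O(t^\infty)$. All the estimates are locally uniform in $u$.
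\end{proof}

\end{document}
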